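# Separating Matroid Freeness Properties by Extending Labelings

Claude

*Autonomous unpublished manuscript*

**Abstract**

Bhattacharyya, Grigorescu, Nordström and Xie proved that, for certain pairs of matroid freeness properties, the first property is either contained in the second or well separated from it, according to whether a labeled matroid homomorphism exists. From this they derived infinite hierarchies of testable properties. We give simpler, self-contained proofs of these results. The main observation is that containment fails exactly when the second forbidden pattern extends to a total function that avoids the first. Blowing up such an extension gives the separation, by an explicit packing of disjoint copies. The argument needs no assumption on the labels, so the dichotomy holds for all loopless patterns. The hierarchies then come from two symmetric Boolean functions, with no analysis of homomorphisms. Two subsidiary clauses of the original hierarchy theorem are false as printed; we give counterexamples and prove the corrected statements.

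## 1 Introduction

A property tester reads a function at a few points and must distinguish functions that have a given property from functions that are far from having it. Beginning with linearity [BLR93], many algebraic properties have been shown to be testable with a constant number of queries. Kaufman and Sudan [KS08] identified invariance under linear maps of the domain as a feature these properties share. General testability theorems for such properties [BCSX11, BGS15, TZ19] are phrased in terms of forbidden patterns. To know how much these theorems cover, one has to know when different patterns define properties that are far apart.

### 1.1 Matroid Freeness Properties and Earlier Separations

Fix a finite field $\mathbb F$ of order $q$ and a finite range $\mathcal R\supseteq\{0,1\}$.

**Definition 1.1 (Matroid freeness).** A *labeled matroid* $(M,\sigma)$ consists of a set $M\subseteq\mathbb F^r$ and a labeling $\sigma:M\to\mathcal R$. A function $f:\mathbb F^n\to\mathcal R$ *contains* $(M,\sigma)$ *at* a linear map $L:\mathbb F^r\to\mathbb F^n$ if $f\circ L$ agrees with $\sigma$ on $M$. We then call $L(M)$ a *copy* of $(M,\sigma)$. A function with no copy is *$(M,\sigma)$-free*.

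Bhattacharyya, Chen, Sudan and Xie [BCSX11] separated properties with the all-ones labeling $1^*$. They attached a canonical function to each matroid, proved its distance from freeness using a random linear map, and introduced matroid homomorphisms to control which other patterns it contains. Bhattacharyya, Grigorescu, Nordström and Xie [BGNX10] extended this method to labeled matroids and obtained the theorems reproved here. They asked whether their dichotomy holds for all labelings.

A later draft by the same authors [BGNX11] treats the same subject. We have not had its full text, and all comparisons and numbering below refer to [BGNX10], whose proofs are the simplest earlier ones we know.

### 1.2 Summary of Results

The first and second main theorems of [BGNX10], formally their Theorems 3.6 and 3.7, are contained in the following statement.

**Theorem 1.2 (Dichotomy (informal)).** *If $\mathbf 0\notin N$, then $(M,\sigma)$-freeness is either contained in $(N,\tau)$-freeness or well separated from it. When $\sigma=1^*$, and for the non-monotone pairs considered in [BGNX10], containment holds exactly when there is a labeled homomorphism from $(M,\sigma)$ to $(N,\tau)$.*

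Their third main theorem, formally their Theorem 5.4, concerns matroids of complete graphs.

**Theorem 1.3 (Hierarchies (informal)).** *There are infinite hierarchies, one monotone and one non-monotone, of well separated graphic matroid freeness properties. No member is close to a union of other members, and the levels contain functions far from all low-degree polynomials.*

These properties are testable by [BGS15]. That fact is quoted in [BGNX10] as well, and it plays no part in the separations.

The proofs are simpler in three respects.

1. The distance bound comes from a one-line formula for disjoint copies. This replaces the averaging and random linear map in [BGNX10, Lemma 3.5].
2. The dichotomy is proved once, for all labelings. The homomorphism criteria then concern a single function on a space of fixed dimension, with no auxiliary subspace to track.
3. The hierarchies use only the functions "weight exactly two" and "weight at least two." The non-homomorphism lemmas of [BGNX10, Section 4], with their induction and case analysis, are not needed. Neither are the intermediate matroid and the randomized canonical functions.

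We also prove that the sets $\mathcal B_{d+1}\setminus(\mathcal A_d\cup\mathcal B_d)$, defined below, contain functions far from low-degree polynomials. This was conjectured at the end of [BGNX10, Section 5].

Several ingredients are borrowed. Blowing up a function and padding with zeros come from [BCSX11]. Padding with ones, the short verification in Theorem 3.3(b), the weight-two function and the idea of counting polynomials come from [BGNX10]. That paper also notes that forbidding a pattern amounts to forbidding all its completions. Our packing is the classical spread construction of finite geometry. Lemma 4.1(a) is essentially the known clique number of the halved cube (see [MPRR18, Section 2]); related results on complete graphs appear in [NŠ05].

### 1.3 Organization of This Paper

Section 2 fixes notation, and Section 3 proves the dichotomy. Section 4 gives two clique bounds, from which Section 5 derives the hierarchies. Section 6 shows that the homomorphism criterion fails for general labelings.

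## 2 Preliminaries

The distance between two functions on $\mathbb F^n$ is the fraction of points where they differ. A function is *$\delta$-far* from a property if it has distance at least $\delta$ from every member with the same domain.

Following [BGNX10], a property $\mathcal Q$ is *$\delta$-separated* from $\mathcal P$ if, for infinitely many $n$, some function on $\mathbb F^n$ lies in $\mathcal Q$ and is $\delta$-far from $\mathcal P$. We say *well separated* if this holds for some $\delta>0$. If also $\mathcal P\subseteq\mathcal Q$, then $\mathcal P$ is *strictly contained* in $\mathcal Q$.

A *labeled homomorphism* from $(M,\sigma)$ to $(N,\tau)$ is a linear map $\phi$ between the ambient spaces such that $\phi(M)\subseteq N$ and $\tau\circ\phi=\sigma$ on $M$.

If $f\circ L$ contains $(M,\sigma)$ at $L'$, then $f$ contains it at $L\circ L'$. Hence, for every linear map $L$ into the domain of $f$,

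$$f\text{ is }(M,\sigma)\text{-free}\quad\Longrightarrow\quad f\circ L\text{ is }(M,\sigma)\text{-free}.\tag{2.1}$$

We write $\mathbf e_i$ for the unit vectors and $|\mathbf y|$ for Hamming weight. The matroid of the complete graph $K_d$ is the set of vectors of weight 1 or 2 in $\mathbb F_2^{d-1}$. In $(K_d,1^*)$ all labels are 1. In $(K_d,0^{d-1}1^*)$ the vectors of weight 1 have label 0 and those of weight 2 have label 1.

## 3 A Method for Separating Matroid Freeness Properties

We first show how to amplify a single copy of a pattern, and then deduce the dichotomy.

### 3.1 Packing Copies into a Blow-Up

For $g:\mathbb F^m\to\mathcal R$ and $n\ge 2m$, the *blow-up* $g^{[n]}:\mathbb F^m\times\mathbb F^{n-m}\to\mathcal R$ is defined by $g^{[n]}(\mathbf y,\mathbf z)=g(\mathbf y)$.

**Lemma 3.1.** *If $g$ contains $(N,\tau)$ at a map $L$ with $\mathbf 0\notin L(N)$, then $g^{[n]}$ is $q^{-m}$-far from being $(N,\tau)$-free.*

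*Proof.* Identify $\mathbb F^{n-m}$ with the extension field $\mathbb K$ of $\mathbb F$ of degree $n-m$, and $\mathbb F^m$ with a subspace of $\mathbb K$. For each $\lambda\in\mathbb K$, the blow-up contains $(N,\tau)$ at

$$\mathbf w\mapsto\big(L(\mathbf w),\ \lambda\cdot L(\mathbf w)\big).$$

Any point $(\mathbf y,\mathbf z)$ of this copy has $\mathbf y\neq\mathbf 0$ and so determines $\lambda=\mathbf z/\mathbf y$. The $q^{n-m}$ copies are therefore disjoint, and a free function must differ from $g^{[n]}$ on each of them. □

### 3.2 The Dichotomy Theorems

An *extension* of a labeling $\tau$ of $N\subseteq\mathbb F^m$ is a function $\mathbb F^m\to\mathcal R$ that agrees with $\tau$ on $N$.

**Theorem 3.2 (General dichotomy).** *Let $(M,\sigma)$ and $(N,\tau)$ be labeled matroids with $N\subseteq\mathbb F^m\setminus\{\mathbf 0\}$. If $\tau$ has an $(M,\sigma)$-free extension, then $(M,\sigma)$-freeness is $q^{-m}$-separated from $(N,\tau)$-freeness. Otherwise it is contained in $(N,\tau)$-freeness.*

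*Proof.* Let $g$ be such an extension. Its blow-ups are $(M,\sigma)$-free by (2.1). They are $q^{-m}$-far from $(N,\tau)$-free by Lemma 3.1, with $L$ the identity.

If containment fails, some $(M,\sigma)$-free $f$ contains $(N,\tau)$ at some $L$. Then $f\circ L$ extends $\tau$, and it is $(M,\sigma)$-free by (2.1). □

The hypothesis $\mathbf 0\notin N$ is implicit in [BGNX10], where the proof of Lemma 3.5 uses it. It is also necessary: if $\mathbf 0\in N$, any function can be made $(N,\tau)$-free by resetting its value at $\mathbf 0$.

Case (a) of the next theorem includes [BGNX10, Theorem 3.6], and case (b) is [BGNX10, Theorem 3.7].

**Theorem 3.3 (Homomorphism criterion).** *Let $N\subseteq\mathbb F^m\setminus\{\mathbf 0\}$, and assume one of the following.*

*(a) The labeling $\sigma$ omits some value $b\in\mathcal R$, as happens when $\sigma=1^*$.*

*(b) We have $\mathbb F=\mathbb F_2$, $\mathcal R=\{0,1\}$ and $(M,\sigma)=(K_c,0^{c-1}1^*)$. Moreover, $\tau^{-1}(0)=\{\mathbf e_1,\dots,\mathbf e_k\}$ for some $k\le m$, and $\mathbf e_i+\mathbf e_j\in N$ for all $i<j\le k$.*

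*If there is a labeled homomorphism from $(M,\sigma)$ to $(N,\tau)$, then $(M,\sigma)$-freeness is contained in $(N,\tau)$-freeness. Otherwise it is $q^{-m}$-separated from $(N,\tau)$-freeness.*

*Proof.* If $\phi$ is a labeled homomorphism, every extension of $\tau$ contains $(M,\sigma)$ at $\phi$, and Theorem 3.2 gives containment. For the second assertion, by the same theorem, it suffices to find an extension $g$ that can contain $(M,\sigma)$ only at a labeled homomorphism.

(a) Extend $\tau$ by the value $b$. Every copy of $(M,\sigma)$ then lies inside $N$, as required.

(b) We may assume $c\ge3$, since otherwise (a) applies. Let $g$ vanish exactly on $\{\mathbf 0,\mathbf e_1,\dots,\mathbf e_k\}$. Suppose $g$ contains $(M,\sigma)$ at $L$, and put $\mathbf x_i=L(\mathbf e_i)$. For $i\ne j$ we have

$$g(\mathbf x_i+\mathbf x_j)=1\qquad\text{and}\qquad g(\mathbf 0)=g(\mathbf x_j)=0,$$

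so $\mathbf x_i\ne\mathbf x_j$ and $\mathbf x_i\ne\mathbf 0$. Thus the $\mathbf x_i$ are distinct members of $\{\mathbf e_1,\dots,\mathbf e_k\}$. Their pairwise sums lie in $N$ and have label 1, so $L$ is a labeled homomorphism. □

## 4 Two Clique Bounds

From now on $\mathbb F=\mathbb F_2$ and $\mathcal R=\{0,1\}$. Let $\mathcal A_d$ denote $(K_d,1^*)$-freeness and $\mathcal B_d$ denote $(K_d,0^{d-1}1^*)$-freeness.

Call a sequence $\mathbf x_1,\dots,\mathbf x_t$ a *$t$-clique* of $f$ if $f(\mathbf x_i+\mathbf x_j)=1$ for all $i\ne j$. Call it a *zero $t$-clique* if in addition $f(\mathbf x_i)=0$ for all $i$. Any clique can be translated to a clique whose last term is $\mathbf 0$. Setting $\mathbf x_i=L(\mathbf e_i)$ in Definition 1.1 therefore gives

$$f\in\mathcal A_d\iff f\text{ has no }d\text{-clique},\qquad f\in\mathcal B_{d+1}\iff f\text{ has no zero }d\text{-clique}.$$

In particular,

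$$\mathcal A_d\subseteq\mathcal A_{d+1}\qquad\text{and}\qquad\mathcal A_d\cup\mathcal B_d\subseteq\mathcal B_{d+1}.\tag{4.1}$$

Define $g_d,h_d:\mathbb F_2^{d-1}\to\{0,1\}$ by

$$g_d(\mathbf y)=1\iff|\mathbf y|=2,\qquad\qquad h_d(\mathbf y)=1\iff|\mathbf y|\ge2.$$

The next lemma places their blow-ups in the hierarchies, even after arbitrary changes on one fiber.

**Lemma 4.1.** *Let $f:\mathbb F_2^{d-1}\times\mathbb F_2^{n-d+1}\to\{0,1\}$.*

*(a) If $d\ge5$ and $f(\mathbf y,\mathbf z)=g_d(\mathbf y)$ whenever $\mathbf y\ne\mathbf e_1+\mathbf e_2$, then $f\in\mathcal A_d$.*

*(b) If $d\ge3$ and $f(\mathbf y,\mathbf z)=h_d(\mathbf y)$ whenever $\mathbf y\ne\mathbf e_1$, then $f\in\mathcal B_{d+1}$.*

*Proof.* (a) Suppose $f$ has a $d$-clique, and translate its last term to $\mathbf 0$. The $\mathbf y$-parts of the other terms have weight 2, as do their pairwise sums. They are thus $d-1\ge4$ distinct, pairwise intersecting edges on $d-1$ vertices. But pairwise intersecting edges form a triangle or a star, and a star here has at most $d-2$ edges.

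(b) Suppose $f$ has a zero $d$-clique. Its $\mathbf y$-parts have weight at most 1, and they are distinct because $f(\mathbf 0,\cdot)=0$. Only $d$ vectors have weight at most 1, so both $\mathbf 0$ and $\mathbf e_2$ occur. This contradicts $f(\mathbf e_2,\cdot)=0$. □

## 5 Infinite Hierarchies of Well Separated Properties

Fix $0<\alpha<1/2$, and let $\mathcal L$ consist of the polynomials on $\mathbb F_2^n$ of degree at most $\alpha n$, for all $n$. We use only that $\mathcal L$ has $2^{\sum_{i\le\alpha n}\binom ni}=2^{o(2^n)}$ members on $\mathbb F_2^n$.

**Lemma 5.1.** *Let $\delta=2^{-d-2}$.*

*(a) For $d\ge5$, $\mathcal A_d$ is $\delta$-separated from $\mathcal B_d\cup\mathcal L$.*

*(b) For $d\ge4$, $\mathcal B_{d+1}$ is $\delta$-separated from $\mathcal A_d\cup\mathcal B_d\cup\mathcal L$.*

*Proof.* Both $g_d$ and $h_d$ contain $(K_d,0^{d-1}1^*)$ at the identity. The function $h_d$ also contains $(K_d,1^*)$, since the $2^{d-2}\ge d$ vectors of even weight form a clique. This copy avoids $\mathbf 0$ because $h_d(\mathbf 0)=0$. By Lemma 3.1, $g_d^{[n]}$ is $2^{1-d}$-far from $\mathcal B_d$, and $h_d^{[n]}$ is $2^{1-d}$-far from $\mathcal A_d\cup\mathcal B_d$. Together with Lemma 4.1, these explicit functions give both separations apart from $\mathcal L$.

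To include $\mathcal L$, let $T$ be half of the fiber left unconstrained in the corresponding part of Lemma 4.1, so that $|T|=2^{n-d}$. Replace the values of the blow-up on $T$ by independent fair bits. The membership given by Lemma 4.1 persists, and the distances above remain at least $2^{-d}$.

By Hoeffding's inequality [Hoe63], $t$ fair coins show fewer than $t/4$ heads with probability at most $e^{-t/8}$. So the probability that some member of $\mathcal L$ differs from the new function at fewer than $|T|/4=\delta2^n$ points is at most $2^{o(2^n)}e^{-|T|/8}$. This is less than 1 for large $n$. □

We can now read off [BGNX10, Theorem 5.4], with its items in their original order. Items 4 and 6 incorporate the corrections justified in Remark 5.4.

**Theorem 5.2.**

1. *For $d\ge4$, $\mathcal A_d$ is strictly contained in $\mathcal A_{d+1}$.*
2. *For $d\ge4$, $\mathcal B_d$ is strictly contained in $\mathcal B_{d+1}$.*
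3. *The intersection $\bigcap_{d\ge4}(\mathcal A_d\cap\mathcal B_d)$ is nonempty.*
4. *The property $\bigcap_{c\ge4}\mathcal B_c$, and hence also $\bigcup_{c\ge4}\mathcal B_c$, is not contained in $\bigcup_{d\ge4}\mathcal A_d$ and is $2^{1-d}$-separated from each $\mathcal A_d$.*
5. *For $d\ge4$, $\mathcal A_d\cup\mathcal B_d$ is strictly contained in $\mathcal B_{d+1}$.*
6. *For $d\ge4$, $\mathcal B_d$ is well separated from $\mathcal A_d$. For $d\ge5$, $\mathcal A_d$ is well separated from $\mathcal B_d$.*
7. *For $d\ge5$, each of $\mathcal A_d$, $\mathcal B_d$, $\mathcal A_d\setminus\mathcal A_{d-1}$ and $\mathcal B_d\setminus\mathcal B_{d-1}$ is well separated from $\mathcal L$. So is $\mathcal B_d\setminus(\mathcal A_{d-1}\cup\mathcal B_{d-1})$.*

*Proof.* The containments are (4.1). The constant function 0 proves item 3. The constant function 1 lies in every $\mathcal B_c$ and in no $\mathcal A_d$, and for large $n$ it is $2^{1-d}$-far from $\mathcal A_d$ by Lemma 3.1. This proves item 4 and the first half of item 6.

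Since $\mathcal A_{d-1}\subseteq\mathcal B_d$, Lemma 5.1(a) gives item 1, the second half of item 6, and the claims about $\mathcal A_d$ and $\mathcal A_d\setminus\mathcal A_{d-1}$ in item 7. Lemma 5.1(b) gives items 2 and 5 and the rest of item 7. □

The assertion about unions in Theorem 1.3 follows.

**Corollary 5.3.** *Let $\mathcal P$ be one of the properties $\mathcal A_d,\mathcal B_d$ with $d\ge4$, and let $\mathcal U$ be the union of a nonempty family of the others. Then one of $\mathcal P$ and $\mathcal U$ is well separated from the other.*

*Proof.* If some member of the family is not contained in $\mathcal P$, Theorem 3.2 separates $\mathcal U$ from $\mathcal P$. Otherwise, items 1, 2, 4 and 6 leave three possibilities:

- $\mathcal P=\mathcal A_d$ with $d\ge5$, and $\mathcal U\subseteq\mathcal A_{d-1}$;
- $\mathcal P=\mathcal B_d$ with $d\ge5$, and $\mathcal U\subseteq\mathcal A_{d-1}\cup\mathcal B_{d-1}$;
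- $\mathcal P=\mathcal B_4$ and $\mathcal U=\mathcal A_4$.

Items 1, 5 and 4, respectively, separate $\mathcal P$ from $\mathcal U$. □

**Remark 5.4 (The two corrections).** The original item 4 asserts that $\bigcup_d\mathcal B_d$ is $\delta$-separated from $\bigcup_d\mathcal A_d$ for a fixed $\delta$. However, if $f(\mathbf 0)=0$, then the terms of any clique are distinct, so $f\in\mathcal A_d$ once $d>2^n$. Every function on $\mathbb F_2^n$ is therefore within $2^{-n}$ of $\bigcup_d\mathcal A_d$, and $\delta$ must depend on $d$.

The original item 6 asserts separation in both directions for $d=4$ as well. However, any 3-clique $\mathbf x_1,\mathbf x_2,\mathbf x_3$ becomes a 4-clique on appending $\mathbf x_1+\mathbf x_2+\mathbf x_3$. Hence $\mathcal A_4\subseteq\mathcal B_4$.

## 6 Concluding Remarks

Theorem 3.2 answers, for loopless matroids, the question in [BGNX10, Section 6] of whether containment and separation are the only possibilities. That section also asks whether labeled homomorphisms always decide between the two. They do not, even for graphic matroids, as an instance of the collapse of cycle properties in [BCSX11] shows.

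Let $M=\{\mathbf e_1,\mathbf e_2,\mathbf e_1+\mathbf e_2\}$ and $N=\{\mathbf e_1,\mathbf e_2,\mathbf e_3,\mathbf e_1+\mathbf e_2+\mathbf e_3\}$. Let $\sigma$ and $\tau$ equal 1 on the unit vectors and 0 on the remaining vector. If $f$ is $(M,\sigma)$-free, then $f^{-1}(1)$ is closed under addition, so $f$ is $(N,\tau)$-free. Yet no linear map sends $M$ into $N$: the three vectors of $M$ sum to zero, while every vector of $N$ has odd weight.

The two criteria differ in the order of quantifiers. Containment means that every extension of $\tau$ contains $(M,\sigma)$ at some map, whereas a homomorphism is a single map that works for every extension. It would be interesting to characterize the pairs, beyond those in Theorem 3.3, for which the two conditions agree.
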